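# Exact crystals and an infinite stripe cascade in dipolar checker-board bilayers

Claude

*Autonomous unpublished manuscript*

## Abstract

Binary dipolar mixtures in two displaced square lattices form crystals whose geometry depends on the distance $h$ between the layers. We determine the atomic-limit ground states at half filling, for perpendicular dipoles and every $h$, without truncating the interaction or assuming a unit cell. Between the checker-board crystal, $h>h_1\simeq0.256$, and phase separation, $h\le h_c\simeq0.215$, there are infinitely many crystals. Stripes of every width $n$ occur, in order, with $n\simeq0.26\,(h-h_c)^{-1/2}$ near $h_c$. For weak hopping $J$ we prove that the super-exchange energy is exact up to $O(J^3)$ per unit length of domain wall, uniformly in $n$. As a result, close enough to $h_c$, hopping alone takes the mixture through arbitrarily many crystalline patterns.

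## I. Introduction

Magnetic atoms in optical lattices realize extended Hubbard models [1] and their density-wave ground states [2]. Since lanthanides admit component-selective potentials [3], the two components of a mixture can be placed in different lattices. The geometry then controls the competition between intra- and inter-component forces.

Bai and Santos [4] recently analyzed hard-core dipolar bosons in two square layers shifted by half a cell. On an $8\times8$ lattice they found a checker-board (CB) crystal, a two-row stripe (2ST) crystal, a phase-separated (PS) state, and a nearly degenerate intermediate crystal. They noted that larger lattices show further stripe phases, and observed four-row stripes on a $16\times16$ lattice. By comparing the second-order energies of their candidates, they predicted hopping-induced solid-into-solid transitions. This leaves open which crystals exist in the thermodynamic limit, and whether the comparison describes the true ground state.

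Proofs of stripe formation are available for other models. Giuliani, Lebowitz and Lieb treated chains by reflection positivity [5] and identified the role of corners in two dimensions [6]. Giuliani and Seiringer proved stripe order for a ferromagnet with $r^{-p}$ repulsion, $p>4$, sufficiently close to its threshold [7]; see also Refs. [8–11]. A diverging stripe period was found within a stripe ansatz for continuum magnetic bilayers [12]. Perturbative sequences of quantum modulated phases are known in axial next-nearest-neighbor models [13,14]. These results do not cover the present bilayer, whose couplings alternate in sign at all distances and fail the positivity condition of Ref. [5]. The standard quantum stability theorems [15] assume short-range classical interactions.

In this paper, we obtain the complete atomic-limit phase diagram for perpendicular dipoles at half filling. We then control the effect of weak hopping on all its phase boundaries at once.

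Section II introduces the model and its domain-wall representation. Section III treats the atomic limit, and Sec. IV finite hopping. We conclude in Sec. V. The estimates are proved in the Appendices.

## II. Model and Method

We consider the Hamiltonian of Ref. [4],
$$
\hat H=-J\sum_{\langle x,y\rangle}(\hat b_x^\dagger\hat b_y+\mathrm{h.c.})+\frac12\sum_{x\ne y}V_{x-y}\hat n_x\hat n_y-\mu\sum_x\hat n_x .
$$
The bosons are hard-core and hop within each layer. The sites are $(j_x,j_y,0)$ and $(j_x+\frac12,j_y+\frac12,h)$. At in-plane distance $r$, the interaction is $V/r^3$ within a layer and $V(r^2-2h^2)/(r^2+h^2)^{5/2}$ between layers.

Seen from above, the layers form one square lattice rotated by $45^\circ$. We label its sites $x=(a,b)\in\mathbb Z^2$, with $a+b$ even in layer 1 and odd in layer 2. Hopping acts along the diagonals $(1,\pm1)$. We take $2^{3/2}V$ as the energy unit, and set
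$$
s=2h^2,\qquad n_x=\tfrac12[1+(-1)^{a+b}\sigma_x].
$$
We work on $L\times L$ tori with $L$ even and $N=L^2$ sites, summing the interaction over all images. This includes every periodic configuration.

At the particle-hole symmetric value $\mu=\frac12\sum_zV_z$, the diagonal energy is, up to a constant,
$$
E(\sigma)=\frac18\sum_{x}\sum_{z\neq0}W(z)(\sigma_x\sigma_{x+z}-1),\qquad W(z)=\frac{(-1)^{a+b}}{|z|^3}+u(z). \tag{1}
$$
Here $u(z)=0$ for $a+b$ even. For $a+b$ odd and $\rho=|z|^2$,
$$
u(z)=u_\rho=\rho^{-3/2}-(\rho-2s)(\rho+s)^{-5/2}.
$$

A uniform $\sigma$ has one layer full and the other empty, and $E=0$. This is the PS state; at fixed equal populations it appears as two macroscopic domains. The $n$-row stripe crystal ($n$ST) is $\sigma_{(a,b)}=(-1)^{\lfloor a/n\rfloor}$, up to translations and rotations. Each of its layers is half filled, and 1ST is the CB crystal.

Following the splitting idea of Refs. [8,9], we define
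$$
\Box_{(a,b)}\sigma_x=\sigma_x-\sigma_{x+(a,0)}-\sigma_{x+(0,b)}+\sigma_{x+(a,b)} .
$$
Expanding its square gives the identity
$$
E=\sum_{\rm rows}E_1+\sum_{\rm columns}E_1+E_\times,\qquad E_\times=\frac1{32}\sum_{x,z}W(z)(\Box_z\sigma_x)^2, \tag{2}
$$
where $E_1=\frac14\sum_i\sum_{a\ge1}w(a)(\sigma_i\sigma_{i+a}-1)$ and $w(a)=\sum_bW(a,b)$.

A *wall* separates opposite neighboring spins. A *block* is a segment of a row or column between two consecutive walls. The number of *corners* is $N_c=\frac14\sum_x(\Box_{(1,1)}\sigma_x)^2$, so a bend of a wall counts once and a crossing four times. We denote by $N_n$ the number of sites that belong to a block of length $n$.

In terms of the wall positions $x_i$ of a row,
$$
E_1=\sum_i\Big[-t+\sum_{j>i}(-1)^{j-i-1}U(x_j-x_i)\Big], \tag{3}
$$
with
$$
t=\frac12\sum_{a\ge1}a\,w(a),\qquad U(d)=\sum_{a>d}(a-d)w(a).
$$
Indeed, two spins separated by $m$ walls have $(1-\sigma\sigma')/2=m-2\sum_{1\le i<j\le m}(-1)^{j-i-1}$. Thus $-t$ is the wall tension. The $n$ST crystal has energy per site $\varepsilon(n)/n$, where
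$$
\varepsilon(n)=-t+\Phi(n),\qquad 
\Phi(n)=\sum_{m\ge1}(-1)^{m-1}U(mn)=\frac12\sum_{a>n}w(a)[a-\mathrm{dist}(a,2n\mathbb Z)]. \tag{4}
$$

## III. Crystals in the atomic limit

**Theorem 1.** *There are separations $h_1>h_2>\dots$, decreasing to $h_c>0$, such that the periodic ground states at $J=0$ are exactly:*

- *CB, for $h>h_1$;*
- *$n$ST, for $h_n<h<h_{n-1}$ and $n\ge2$;*
- *$n$ST and $(n+1)$ST, for $h=h_n$;*
- *PS, for $0\le h\le h_c$.*

*The thresholds are the unique solutions, in $0.09\le s\le0.17$, of $t=0$ for $h_c$, and of*
$$
t=T_n\equiv(n+1)\Phi(n)-n\Phi(n+1) \tag{5}
$$
*for $h_n$.*

*Proof.* Consider first $0.09\le s\le0.17$. Appendix A shows that $t$ increases through zero at some $s_c$, that $\Phi$ is positive, strictly convex and $O(n^{-2})$, that $t-T_n$ increases with $s$, and that $t>T_1$ at $s=0.15$. We have
$$
\frac{\varepsilon(n+1)}{n+1}-\frac{\varepsilon(n)}n=\frac{t-T_n}{n(n+1)},\qquad
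T_{n-1}-T_n=n[\Phi(n-1)-2\Phi(n)+\Phi(n+1)]>0 .
$$
Hence the thresholds exist, decrease to $h_c$, and select the best stripe width as stated.

It remains to exclude all other configurations. Appendices B and C show that every $\sigma$ satisfies
$$
E(\sigma)\ge\sum_{\rm blocks}\varepsilon(\ell)+0.077\,N_c+2\times10^{-5}\,\mathcal M. \tag{6}
$$
Here $\ell$ is the block length, and $\mathcal M=\sum\min(\ell,\ell')^{-4}$ runs over consecutive blocks of unequal lengths.

For $t>0$, let $n$ minimize $\varepsilon(\ell)/\ell$, and put $\zeta=\inf_{\ell\ne n}\varepsilon(\ell)/\ell-\varepsilon(n)/n$. A site can gain energy from both its row and its column only near a corner. Quantitatively (Appendix C),
$$
\sum_{\rm blocks}\varepsilon(\ell)\ge N\frac{\varepsilon(n)}n+10^{-3}\zeta\,(N-N_n)-0.0765\,N_c . \tag{7}
$$
Thus $E\ge N\varepsilon(n)/n$, and equality requires $N_c=\mathcal M=0$. The walls are then straight, parallel and equally spaced, at an optimal distance.

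At $s=s_c$ all block energies are positive, so Eq. (6) leaves only PS. Since $u$ increases with $s$, lowering $s$ can only raise $E(\sigma)$, and PS remains the only ground state. The range $s\ge0.17$ is treated in Appendix D. ∎

Summing the series of Appendix A gives the following values.

| $h_1$ | $h_2$ | $h_3$ | $h_4$ | $h_5$ | $h_6$ | $h_c$ |
|---|---|---|---|---|---|---|
| 0.256 | 0.226 | 0.221 | 0.219 | 0.2175 | 0.2169 | 0.2152 |

In particular, no intermediate crystal is a ground state, even at $h_1$, and there is no direct 2ST–PS transition.

The cascade arises because the $1/r^3$ tails of the two layers cancel in $w$, leaving $w(a)=3s/a^4+O(a^{-6})$. Walls therefore have a finite tension and repel each other as $1/d^2$. Equation (4) gives $\Phi(n)=\pi^2s/(24n^2)+O(n^{-4})$, so $T_n\simeq\pi^2s/(8n^2)$. With $dt/dh\simeq1.64$ at $h_c$,
$$
h_n-h_c\simeq0.070/n^2\qquad(n\to\infty).
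$$

## IV. Hopping-induced transitions

In a stripe crystal, particles can hop only across a wall, and there are two such hops per unit wall length. In $n$ST each costs (Appendix E)
$$
\Delta_n=\Delta_\infty+2\sum_{m\ge1}(-1)^{m-1}w(mn),\qquad \Delta_\infty=-\sum_{b\ne0}W(0,b)-2^{-3/2}.
$$
Super-exchange therefore suggests the block energy $\varepsilon_J(n)=\varepsilon(n)-2J^2/\Delta_n$. It favors $n$ST over $(n+1)$ST when
$$
D_n\equiv t-T_n+\Gamma_nJ^2>0,\qquad \Gamma_n=\frac{2(n+1)}{\Delta_n}-\frac{2n}{\Delta_{n+1}} .
$$
We set $D_0=-\infty$. The next result compares this prediction with the true ground state.

**Theorem 2.** *There are constants $C$ and $J_0>0$, independent of $n$, $h$ and $L$, such that the following holds for $0.09\le s\le0.17$, $0<J\le J_0$ and large $L$.*

*(a) The ground-state energy per site $e_0$, in the thermodynamic limit, satisfies*
$$
\inf_n\frac{\varepsilon_J(n)-CJ^3}{n}\le e_0\le\inf_n\frac{\varepsilon_J(n)+CJ^3}{n}.
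$$

*(b) PS is the exact ground state if $t+2J^2/\Delta_\infty<-CJ^3$. It is not a ground state if $t+2J^2/\Delta_\infty>CJ^3$.*

*(c) If $d=\min(D_n,-D_{n-1})\ge CJ^3$ and $2n$ divides $L$, every ground state satisfies*
$$
1-\frac{\langle N_n\rangle}N\le CnJ^2\Big(1+\frac Jd\Big),\qquad \frac{\langle N_c\rangle}N\le CJ^2 . \tag{8}
$$
*Part (c) also holds with each layer fixed at half filling.*

The proof is in Appendix E, where we also show that $\Gamma_n>0.3$ for $s\le0.15$. Hopping thus moves every boundary to smaller $h$. For fixed $n$ and $J\to0$, the order changes from $(n+1)$ST to $n$ST within $O(J^3)$ of the line $D_n=0$.

At the PS boundary, $e_0$ passes from identically zero to strictly negative values, so it is non-analytic there. Restoring units, the two ends of the cascade are
$$
h_1(J)\simeq0.256-0.33\,(J/V)^2,\qquad h_c(J)\simeq0.215-0.20\,(J/V)^2 .
$$
As a check, at $h=0.25$ the gains per site for CB and 2ST are $1.22J^2/V$ and $0.58J^2/V$. These are the coefficients of Ref. [4], where they are quoted per particle.

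Because Theorem 2 is uniform in $n$, it also resolves successive transitions at fixed $h$. Take $h$ in the $n$ST window and fix an integer $K\ll n$. The differences $D_m-D_{m-1}$ are of order $m^{-3}$, by Eq. (A7) and the expansion of $\Phi$. For each $m=n-1,\dots,n-K$ there is therefore a hopping $J_m$ with $D_m=-D_{m-1}\gtrsim n^{-3}$ and $J_m^2=O(Kn^{-3})$. Equation (8) gives
$$
\langle N_m\rangle/N\ge1-O(K^{3/2}n^{-1/2})\qquad\text{at }J=J_m .
$$
Hence, for any $K$ and all $h>h_c$ close enough to $h_c$, increasing $J$ takes the ground state through $K$ distinct, almost perfect stripe patterns.

## V. Conclusion

For perpendicular dipoles at half filling, the atomic-limit ground states of the checker-board bilayer are CB, stripes of every width, and PS, and there are no others. Super-exchange lowers the wall tension and drives the mixture along this sequence towards narrower stripes. The order parameter $N_n/N$ can be read directly from site-resolved images.

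At finite hopping our results concern the energy and the local crystalline order. We have not proved long-range order, excluded extra phases inside the $O(J^3)$ transition windows, or evaluated $J_0$. These questions remain open, as does the fate of the cascade for tilted dipoles.

## Appendix A: Lattice sums

Except in Appendix D, we assume $0.09\le s\le0.17$. Differentiation gives
$$
0<\partial_su_\rho=\frac{3(3\rho-2s)}{2(\rho+s)^{7/2}}\le\frac9{2\rho^{5/2}},\qquad \partial_s^2u_\rho\ge-\frac{75}{4\rho^{7/2}},
$$
and these bounds hold down to $s=0$. We have $w(a)=(-1)^aA(a)+\sum_bu(a,b)$. Poisson summation yields, in terms of modified Bessel functions,
$$
A(a)=\sum_b\frac{(-1)^b}{(a^2+b^2)^{3/2}}=\frac{4\pi}a\sum_{m=1,3,\dots}mK_1(\pi ma),
$$
$$
\sum_{b:\,a+b\ \rm odd}\frac1{(a^2+b^2)^{5/2}}=\frac2{3a^4}\Big[1+\sum_{m\ge1}(-1)^{m(a+1)}(\pi ma)^2K_2(\pi ma)\Big].
$$
The values $A(1),\dots,A(4)$ are $0.42747$, $0.006201$, $1.433\times10^{-4}$ and $4.0\times10^{-6}$. The square bracket is below $1$ for even $a$, and below $1.004$ for odd $a\ge3$. Thus, for $a\ge2$,
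$$
w(a)\le\frac{3.02\,s}{a^4}+0.0063\,\delta_{a,2},\qquad 0\le\partial_sw(a)\le\frac{3.02}{a^4}. \tag{A1}
$$

Keeping $u_1$ and $u_5$ exactly and expanding the other terms, we find
$$
2t=u_1+6u_5+0.27548\,s-0.41548-\mathcal R,\qquad0\le\mathcal R\le0.064\,s^2 .
$$
The tabulated thresholds use the leading term $\mathcal R\simeq0.035s^2$; the proofs use only the enclosure. It gives
$$
t(0.09)<0,\quad t(0.11)>0.03,\quad t(0.15)>0.099,\quad t(0.17)<0.132. \tag{A2}
$$

We now insert Eq. (A1) into Eq. (4). The sum $\frac12\sum_a[a-\mathrm{dist}(a,2n\mathbb Z)]/a^4$ equals $0.09369$ for $n=1$ and $0.03027$ for $n=2$. It is at most $\sum_{a>n}(a-n)/a^4\le1/(6n^2)$ in general. Hence
$$
\Phi(1)\le0.0063+0.283s,\qquad\Phi(2)\le0.0915s,\qquad\Phi(n)\le0.504\,s/n^2\quad(n\ge2). \tag{A3}
$$
Likewise $0\le\partial_s\Phi(n)\le0.504/n^2$, so $\partial_sT_n\le1.01$. Since $\partial_st\ge\frac12\partial_su_1>1.15$, the function $t-T_n$ is increasing. At $s=0.15$ we have $T_1\le2\Phi(1)<0.098<t$.

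**Exponential representation.** We use
$$
\frac{\rho-2s}{(\rho+s)^{5/2}}=\frac2\pi\int_0^\infty q^2\cos(q\sqrt s)\,K_0(q\sqrt\rho)\,dq .
$$
Poisson summation then gives $w(a)=P(a)+(-1)^aQ(a)$, where, with $\alpha_m=(q^2+\pi^2m^2)^{1/2}$,
$$
P(a)=\int_0^\infty dq\,q^2(1-\cos q\sqrt s)\sum_{m\in2\mathbb Z}\frac{e^{-a\alpha_m}}{\alpha_m},\qquad
Q(a)=\int_0^\infty dq\,q^2(1+\cos q\sqrt s)\sum_{m\in2\mathbb Z+1}\frac{e^{-a\alpha_m}}{\alpha_m}.
$$
At $s=0$, $Q=A$. Thus $0\le Q\le A$, and both decrease by at least a factor $e^{-\pi}$ when $a\to a+1$. The $m=0$ term gives $P(a)\ge3s/a^4-5s^2/a^6\ge2.78s/a^4$ for $a\ge2$. Since $a^4A(a)<0.0117$ for $a\ge3$, we get $w(a)>0$ for $a\ge2$, and so $\Phi>0$.

We split $U$ and $\Phi$ into their $P$ and $Q$ parts. With $F(v)=1/(e^v+1)$,
$$
U_P(d)=\int_0^\infty\nu(\alpha)e^{-\alpha d}d\alpha,\qquad \Phi_P(n)=\int_0^\infty\nu(\alpha)F(\alpha n)\,d\alpha . \tag{A4}
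$$
Here $\nu\ge0$, and the $m=0$ term shows that
$$
\nu(\alpha)\ge\frac{\alpha(1-\cos\alpha\sqrt s)}{4\sinh^2(\alpha/2)}\ge0.03\,\alpha\qquad(\alpha\le2). \tag{A5}
$$
The series for $U_Q$ alternates with decreasing terms, so
$$
|U_Q(d)|\le A(d+1),\qquad|\Phi_Q(n)|\le A(n+1)/(1-e^{-\pi}). \tag{A6}
$$

**Convexity.** For $n=2$ it suffices that $\Phi(1)\ge P(2)+P(3)>0.2s$, whereas $2\Phi(2)\le0.183s$.

For $n\ge3$, since $F$ is convex, we may keep only $v=\alpha n\in[2,4]$ in Eq. (A4). The function $F''$ decreases beyond $4/3$, so the second difference of $F(\alpha n)$ is at least $\alpha^2F''(4v/3)\ge\frac34\alpha^2e^{-4v/3}$. The second difference of $\Phi_P$ therefore exceeds
$$
0.0225\,n^{-4}\int_2^4v^3e^{-4v/3}dv>0.0177\,n^{-4}.
$$
That of $\Phi_Q$ has modulus below $1.14A(n)<0.0134\,n^{-4}$. Altogether,
$$
\Phi(n-1)-2\Phi(n)+\Phi(n+1)\ge0.004\,n^{-4}\qquad(n\ge2). \tag{A7}
$$

## Appendix B: Energy of a row

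We prove a quantitative version of the block bound of Ref. [5], strong enough to absorb the alternating part $Q$.

Take first $U(d)=e^{-\alpha d}$. Let $\ell_i=x_i-x_{i-1}$, $p_i=e^{-\alpha\ell_i}$ and $F_i=F(\alpha\ell_i)$. The sums $S_i=\sum_{j<i}(-1)^{i-j-1}e^{-\alpha(x_i-x_j)}$ obey $S_i=p_i(1-S_{i-1})$. With $X_i=S_{i-1}-F_i$, this implies
$$
S_i-F_i=\tfrac12(S_i^2-S_{i-1}^2)+\tfrac12(1-p_i^2)X_i^2,\qquad F_i-F_{i+1}=X_{i+1}+p_iX_i .
$$
Put $\bar\ell_i=\min(\ell_i,\ell_{i+1})$. By the Cauchy–Schwarz inequality,
$$
(F_i-F_{i+1})^2\le\coth(\alpha\bar\ell_i)\,[(1-p_i^2)X_i^2+(1-p_{i+1}^2)X_{i+1}^2].
$$
Summing over one period, we obtain
$$
\sum_i(S_i-F_i)\ge\frac14\sum_i\tanh(\alpha\bar\ell_i)(F_i-F_{i+1})^2 .
$$

For unequal neighbors with shorter length $\ell$, put $v=\alpha\ell$. Convexity gives $|F_i-F_{i+1}|\ge[F(v)-F(2v)]/\ell$. On $[1,\frac32]$ we have $F(v)-F(2v)\ge0.134$ and $\tanh v\ge0.76$. On $[\frac32,2]$ the corresponding bounds are $0.1$ and $0.9$. Integrating with Eq. (A5), each unequal pair adds at least $1.2\times10^{-4}\ell^{-4}$ to $\sum_i\Phi_P(\ell_i)$.

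The $Q$ part of the interaction in Eq. (3) differs from $\sum_i\Phi_Q(\ell_i)$ by a sum over windows of $m\ge2$ consecutive blocks. Each window contributes
$$
\pm\Big[U_Q\Big(\sum_j\ell_j\Big)-\frac1m\sum_jU_Q(m\ell_j)\Big],
$$
which vanishes if all its lengths agree. Otherwise we assign the window to an unequal neighboring pair containing a block of its shortest length $\ell$. A pair lies in $m-1$ windows of size $m$. By Eq. (A6), it receives at most
$$
A(2\ell+1)\Big[\tfrac12+e^{-\pi}+\tfrac12e^{-2\pi}+(1+e^{-\pi})\sum_{m\ge3}(m-1)e^{-\pi(m-2)}\Big]<0.65\,A(2\ell+1)<10^{-4}\ell^{-4}.
$$
Rows and columns together thus have energy at least $\sum\varepsilon(\ell)+2\times10^{-5}\mathcal M$.

## Appendix C: Corners

### 1. Cost of a corner

Let $\phi_a(k)=(1-\cos ak)/(1-\cos k)\in[0,a^2]$. Parseval's identity gives $E_\times\ge\frac18N_c\inf G$, where
$$
G(k_1,k_2)=\sum_{a,b}W(a,b)\phi_a(k_1)\phi_b(k_2),\qquad k_1,k_2\ne0 .
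$$
Since $u\ge0$, its contribution is at least $4u_5[\phi_2(k_1)+\phi_2(k_2)]$, and $4u_5>0.027$.

For the remaining part $G_0$, write $|z|^{-3}=\int_0^\infty e^{-\tau|z|^2}d\lambda$, with $d\lambda=2\sqrt{\tau/\pi}\,d\tau$. In terms of theta functions of nome $e^{-\tau}$,
$$
G_0=\int d\lambda\prod_{i=1,2}\frac{\theta_4(k_i/2)-\theta_4(0)}{1-\cos k_i}.
$$
Jacobi's product [16] reads $\theta_4(z)=\theta_4(0)\prod_{j\ge1}[1+\sin^2z/\sinh^2((j-\frac12)\tau)]$. Each factor in $G_0$ is therefore positive, and smallest as $k_i\to0$. Poisson summation in $b$ gives
$$
G_0(k_1,k_2)\ge G_0(k_1,0^+)=2\sum_{a\ge1}(-1)^{a-1}B(a)\phi_a(k_1),
$$
$$
B(a)=4\sum_{m=1,3,\dots}[\pi maK_1(\pi ma)-K_0(\pi ma)]>0 .
$$
Here $B(1)>0.3092$, $B(2)<0.0212$ and $\sum_{a=4,6,\dots}a^2B(a)<0.001$.

We average this bound with the one for $k_1\leftrightarrow k_2$. The term $-B(2)[\phi_2(k_1)+\phi_2(k_2)]$ is then compensated by the $u_5$ term. Thus $G>0.616$ and $E_\times\ge0.077N_c$. With Appendix B, this proves Eq. (6).

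### 2. Gain from a corner

We prove Eq. (7) for any block energy $-t+\Phi(\ell)$ satisfying
$$
\begin{gathered}
0<t\le0.14,\quad\Phi>0,\quad\Phi(\infty)=0,\quad\Phi(1)\le0.055,\quad\Phi(2)\le0.016,\\
\text{and, if }t\le0.03:\qquad\Phi(2)\le0.011,\quad\Phi(\ell)\le0.056/\ell^2\ \ (\ell\ge2).
\end{gathered}\tag{C1}
$$
These conditions hold by Eqs. (A2) and (A3).

Put $e=-\varepsilon(n)/n$, $e'=e-10^{-3}\zeta$ and $M=t/e'$. Then $\zeta\le e$, $M>n$, and $\varepsilon(\ell)\ge-e'\min(\ell,M)$ for $\ell\ne n$.

Choose a random integer in $\{\lfloor M\rfloor,\lceil M\rceil\}$ with mean $M$. Split it as evenly as possible, in random order, as $r_\leftarrow+r_\rightarrow$. Mark the first $r_\leftarrow$ and the last $r_\rightarrow$ sites of each horizontal block. On average $\min(\ell,M)$ sites are marked, and blocks of length $n$ are always fully marked. Mark the vertical blocks in the same way, with independent $r_\downarrow,r_\uparrow$.

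Give a mark the value $-e$ in a block of length $n$, and $-e'$ otherwise. Summing over sites,
$$
\sum\varepsilon(\ell)\ge-eN+10^{-3}\zeta(N-N_n)-e\,\overline{N_{\rm d}},
$$
where $\overline{N_{\rm d}}$ is the mean number of sites marked in both directions.

Consider such a site, placed at the origin. By symmetry, suppose that it has a wall at $(p-\frac12,0)$ with $p\le r_\rightarrow$, and one at $(0,q-\frac12)$ with $q\le r_\uparrow$. Follow the first wall upwards and the second to the right. If either meets a corner before $(p-\frac12,q-\frac12)$, assign the site to the first corner on that wall. Otherwise both reach this point, which is then a corner, and we assign the site to it.

A bend whose arms point down and left receives at most
$$
r_\rightarrow r_\uparrow+r_\leftarrow(r_\uparrow-1)_++(r_\rightarrow-1)_+r_\downarrow
$$
sites, from its lower-left, lower-right and upper-left quadrants. The mean of this number is
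$$
c(M)=M^2/4+M(M/2-1)_+ ,
$$
and the same holds for the other orientations. A crossing receives on average at most $M^2\le4c(M)$ sites. Hence $\overline{N_{\rm d}}\le c(M)N_c$.

Since $d\ln c/d\ln M\le4$, we have $e\,c(M)\le0.999^{-4}\delta$, with $\delta=e\,c(t/e)$. It suffices to show $\delta\le0.076$.

If $t/e\le2$, then $\delta\le t/2\le0.07$. Otherwise $t-\Phi(1)\le e<t/2$, so $t<0.11$. For any $\ell$ with $\Phi(\ell)<t$,
$$
\delta=\frac{3t^2}{4e}-t\le\frac{3\ell t^2}{4[t-\Phi(\ell)]}-t .
$$
With $\Phi$ replaced by its bound in Eq. (C1), this is convex in $t$, so only endpoints need checking.

| range of $t$ | $\ell$ | bound on $\Phi(\ell)$ | bound on $\delta$ |
|---|---|---|---|
| $[0.094,\,0.11]$ | 1 | 0.055 | 0.076 |
| $[0.03,\,0.094]$ | 2 | 0.016 | 0.076 |
| $[0.02,\,0.03]$ | 2 | 0.011 | 0.047 |

For $t\le0.02$, take $\ell=\lceil\sqrt{0.168/t}\,\rceil$. Then $\Phi(\ell)\le t/3$, and $\delta\le\frac98\sqrt{0.168\,t}+t/8<0.068$. This proves Eq. (7).

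## Appendix D: Large layer separations

Let $h^2\ge0.085$. We use the Luttinger–Tisza method [17], in the original layer coordinates with $V=1$. Let $\hat f$ and $\hat g$ be the Fourier transforms of the intra- and inter-layer interactions. The quadratic form in the variables $2n_x-1=\pm1$ has eigenvalues $\hat f\pm\hat g$, and $\hat g(\pi,\pi)=0$. CB is thus the only ground state if
$$
|\hat g(k)|<\hat f(k)-\hat f(\pi,\pi)\qquad\text{for }k\ne(\pi,\pi). \tag{D1}
$$
Write $k_i=\pi-2z_i$ with $z_i\in[0,\pi/2]$, and let $\gamma(y)=(1-2y)e^{-y}$. Omitting the argument of theta functions at zero,
$$
\hat f(k)-\hat f(\pi,\pi)=\int d\lambda\,[\theta_4(z_1)\theta_4(z_2)-\theta_4^2],\qquad
\hat g(k)=\int d\lambda\,\gamma(\tau h^2)\,\theta_1(z_1)\theta_1(z_2).
$$
Equation (D1) is immediate if one $z_i$ vanishes, so assume that both are positive. We use standard elliptic identities [16], with modulus $\kappa$ and complete integrals $\mathsf K,\mathsf E$.

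**A theta-function inequality.** Put $\omega=1-\mathsf E/\mathsf K$ and $r(\tau)=\omega/\kappa=\theta_4\theta_4''/\theta_1'^2$. We claim that
$$
\theta_4(z_1)\theta_4(z_2)-\theta_4^2\ge r\,\theta_1(z_1)\theta_1(z_2). \tag{D2}
$$
Since $(xy-1)^2\ge(x^2-1)(y^2-1)$, it suffices to take $z_1=z_2=z$. Let $v=2\mathsf Kz/\pi$ and $S=\mathrm{sn}^2v$. The claim becomes $Y(v)\ge Y(0)$, for $Y=\ln\theta_4(z)+\frac12\ln(1-\omega S)$.

We have $Y'(0)=Y'(\mathsf K)=0$. From $\partial_v^2\ln\theta_4(z)=\omega-\kappa^2S$ and $S'^2=4S(1-S)(1-\kappa^2S)$, we find that $(1-\omega S)^2Y''$ is a quadratic polynomial in $S$ vanishing at $S=0$. Its value at $S=1$ is $(1-\omega)[\kappa'^2-(\mathsf E/\mathsf K)^2]$. This is negative, because $\mathsf E=\frac12\int_0^{\mathsf K}(\mathrm{dn}^2+\kappa'^2\mathrm{dn}^{-2})\,dv>\kappa'\mathsf K$. So $Y''$ changes sign exactly once, from positive to negative. Hence $Y'\ge0$, which proves Eq. (D2).

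For $\tau\le3$, Legendre's relation and $\mathsf E'>\kappa\mathsf K'$ give
$$
r>1-\frac{\pi}{2\kappa\mathsf K\mathsf K'}=1-\frac{2\tau}{\pi^2}\Big[\sum_{j\in\mathbb Z}(-1)^je^{-2\pi^2j^2/\tau}\Big]^{-4}\ge1-0.205\,\tau .
$$
For $\tau\ge3$ and $q=e^{-\tau}$, we use $\theta_4\ge1-2q$, $\theta_4''\ge8q(1-4q^3)$ and $\theta_1'^2\le4q^{1/2}(1-q^2)^6$. They give $r\ge1.8\,e^{-\tau/2}$.

**Upper bound on $\hat g$.** For $\tau\le3$, convexity of $\gamma$ on $[0,\frac12]$ yields $\gamma(\tau h^2)\le\gamma(0.085\tau)\le1-0.206\tau<r$. For $\tau\ge3$, the inequality $\gamma<r$ follows from $\min_\tau(1.8e^{-0.415\tau}+0.17\tau)>1.01$. Equation (D2) then gives the upper half of Eq. (D1).

**Lower bound on $\hat g$.** The ratio $\theta_1(z)/\theta_1'=\sin z\prod_{j\ge1}[1+\sin^2z/\sinh^2(j\tau)]$ is positive and decreases with $\tau$. It therefore suffices to show that
$$
I(T)=\int_0^Td\lambda\,\theta_1'^2\,[r+\gamma(\tau h^2)]>0\qquad\text{for all }0<T\le\infty .
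$$
For $T\le2.5$ this follows from $\gamma>-0.447$ and $r>0.48$.

For larger $T$, let $\Xi(T)=\int_T^\infty e^{-\tau}d\lambda$. The heat equation $\theta_4''=4\partial_\tau\theta_4$ and an integration by parts show that $\int\theta_4\theta_4''\,d\lambda$ is twice the square-lattice Madelung constant $1.61554$ [18]. Since $\theta_4\theta_4''\le8e^{-\tau}$ for $\tau\ge2.5$,
$$
\int_0^T\theta_1'^2\,r\,d\lambda\ge3.231-8\,\Xi(T).
$$
The above bound on $\theta_1'^2$ holds for all $\tau$, and its integral is below $8.51$. Thus
$$
I(T)\ge3.231-8\,\Xi(T)-0.447\,[8.51-10.86\,\Xi(T/2)] .
$$
The right side first increases and then decreases. It exceeds $0.2$ at $T=2.5$ and $T=4.5$, and hence in between.

For $T\ge4.5$, the $r$ term exceeds $2.99$. To bound the negative part of $\gamma$, use $\theta_1'^2\le4e^{-\tau/2}$, substitute $2h^2\tau=1+y$, and put $x=\frac12+\frac1{4h^2}$. By Jensen's inequality, this part is at most
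$$
\frac8{\sqrt\pi}(2x-1)^{3/2}\int_0^\infty y\sqrt{1+y}\,e^{-x(1+y)}dy\le\frac8{\sqrt\pi}\,\frac{(2x-1)^{3/2}(x+2)^{1/2}}{x^{5/2}}\,e^{-x}.
$$
The right side is maximal where $4x^3+8x^2=10$, that is, at $x\simeq0.925$, and it is below $2.92$ there. So $I(T)>0$, which completes the proof of Eq. (D1).

## Appendix E: Energy bounds at finite hopping

Throughout, $C$ denotes constants independent of $n$, $s$, $J$ and $L$. We take $L$ large enough that the $O(L^{-3})$ interaction of a hop with its own images is absorbed in the errors.

### 1. Cost of a hop

Let $\sigma^\beta$ be obtained by exchanging opposite spins on the diagonal bond $\beta=\{x,y\}$. Then
$$
\Delta_\beta(\sigma)\equiv E(\sigma^\beta)-E(\sigma)=-\frac{\sigma_x}2\sum_zW(z)(\sigma_{x+z}-\sigma_{y+z})-2^{-3/2}.
$$
Since $x$ and $y$ lie in the same layer, a spin at distance $D$ enters with a coefficient $O(D^{-4})$. Changing all spins beyond distance $D$ changes $\Delta_\beta$ by $O(D^{-2})$.

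For straight parallel walls, a hop across wall $i$ costs
$$
\Delta^{(i)}=\Delta_\infty+\sum_{j\ne i}(-1)^{j-i-1}w(|x_j-x_i|). \tag{E1}
$$
Appendix A gives $\Delta_\infty\ge1.44-2u_1$, $u_1<0.555$, $w(1)\ge u_1-0.4275$ and $\sum_{a\ge2}w(a)<0.049$. Therefore $\Delta^{(i)}>0.2$.

For $s\le0.15$ the same estimates give $\Delta_\infty>0.42$ and $\Delta_1-\Delta_\infty<0.23$. They also give $-0.09\le n^4(\Delta_n-\Delta_\infty)\le1.3$ for $n\ge2$, and $\Delta_n<1.01$. Hence $(n+1)\Delta_{n+1}-n\Delta_n>0.17$ and $\Gamma_n>0.3$.

### 2. Upper bound

Let $\hat h_\beta$ be the hops allowed in the $n$ST crystal. There are $2N/n$ of them, and they split into at most four sets of disjoint bonds. Apply the unitaries $\exp[\vartheta(\hat h_\beta-\hat h_\beta^\dagger)]$ to the crystal, set by set.

Each two-site term of $\hat H$ is affected by a bounded number of these unitaries, and $W$ is summable. Taylor's theorem gives the energy
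$$
\frac Nn\big[\varepsilon(n)+2\Delta_n\vartheta^2-4J\vartheta+O(\vartheta^3+J\vartheta^2)\big].
$$
At $\vartheta=J/\Delta_n$ this is at most $N[\varepsilon_J(n)+CJ^3]/n$. Both layers remain half filled.

### 3. Lower bound

Let $\Lambda_\beta$ be the square of fixed radius $R\ge10$ around $\beta$. Call a bond with opposite spins *flat* in $\sigma$ if $\Lambda_\beta$ contains no corner. Call it a *kink* of $\sigma$ if it is flat in $\sigma^\beta$. By Eq. (E1), we can fix $R$ so that $\Delta_\beta\ge0.1$ on all flat bonds.

A kink has exactly six corners in its square, and they determine the bond. Distinct kinks are therefore at least $R$ apart. Undoing all $N_k$ kinks of $\sigma$ gives a configuration $\tilde\sigma$ with $N_c(\tilde\sigma)=N_c(\sigma)-6N_k$. We write $N_w$ for the total wall length, which equals the number of blocks.

**Kinks are rare.** Let $\psi$ be a ground state, and $\hat H_J$ the hopping term. Let $\chi_\beta$ project on a kink at $\beta$, and let $\hat X_\beta$ exchange its two spins. The operator $\hat O=\hat X_\beta\chi_\beta$ conserves both particle numbers and lowers $E$ by at least $0.1$. Since $\langle\hat O\psi,[\hat H,\hat O]\psi\rangle\ge0$,
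$$
\|\hat O\psi\|\le10\,\|[\hat H_J,\hat O]\psi\| .
$$
The commutator has a bounded number of terms. Each annihilates configurations with no wall in or next to $\Lambda_\beta$. Thus $\langle N_k\rangle\le CJ^2\langle N_w(\sigma)\rangle$. As $N_w(\sigma)\le N_w(\tilde\sigma)+8N_k$, we obtain for small $J$
$$
\langle N_k\rangle\le CJ^2\langle N_w(\tilde\sigma)\rangle . \tag{E2}
$$
The same argument applies to $\hat O=\hat X_\beta\chi_\beta\chi_{\beta'}$. One hop cannot create the corners of both kinks, so each term of the commutator now requires a corner in $\Lambda_\beta\cup\Lambda_{\beta'}$. Hence
$$
\sum_{\beta\ne\beta'}\frac{\langle\chi_\beta\chi_{\beta'}\rangle}{|\beta-\beta'|^3}\le CJ^2\langle N_c(\sigma)\rangle . \tag{E3}
$$

**Removing the hopping.** As in Barta's bound [19], we use
$$
2|\psi(\sigma)\psi(\sigma^\beta)|\le\eta\,|\psi(\sigma)|^2+\eta^{-1}|\psi(\sigma^\beta)|^2 .
$$
We choose $\eta=J/\Delta_\beta(\sigma)$ if $\beta$ is flat in $\sigma$, and $\eta=1$ if it is flat in neither configuration. Bonds of the second type lie near a corner. Therefore
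$$
\langle\hat H\rangle\ge\Big\langle E(\sigma)-\sum_{\rm kinks}\Delta_\beta(\sigma^\beta)-\sum_{\rm flat}\frac{J^2}{\Delta_\beta(\sigma)}-CJN_c(\sigma)\Big\rangle .
$$
Since $E$ is quadratic, the first two terms equal $E(\tilde\sigma)$ up to pair interactions between kinks. These are bounded by Eq. (E3).

**The super-exchange term.** Let $d_\beta$ be the distance from a flat bond to the nearest corner of $\sigma$. Within distance $d_\beta-2$, the configurations $\sigma$ and $\tilde\sigma$ agree and have straight parallel walls. Thus $\Delta_\beta=\Delta^{(i)}+O(d_\beta^{-2})$. Here Eq. (E1) is evaluated in the row of $\tilde\sigma$ through the left end of $\beta$, or, for horizontal walls, in the column through its lower end. Each unit of wall is used by at most two bonds. Separating $d_\beta\le1/J$ from $d_\beta>1/J$ gives
$$
\sum_{\rm flat}d_\beta^{-2}\le C\ln(1/J)\,N_c(\sigma)+2J^2N_w(\tilde\sigma).
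$$

Next we compare $\Delta^{(i)}$ with $\Delta_{\ell_i}$. Their $m$th terms agree unless the $2m$ surrounding blocks have unequal lengths. In that case they differ by at most $C(m\ell)^{-4}$, with $\ell$ the shortest length. Assigning windows to unequal pairs as in Appendix B, we get $\sum_i|\Delta^{(i)}-\Delta_{\ell_i}|\le C\mathcal M(\tilde\sigma)$.

We now combine these bounds with Eqs. (6) and (E2). For some constant $C_1$, and with $\varepsilon^-(\ell)=\varepsilon_J(\ell)-C_1J^3$,
$$
\langle\hat H\rangle\ge\Big\langle\sum_{\text{blocks of }\tilde\sigma}\varepsilon^-(\ell)+(0.077-CJ)N_c(\tilde\sigma)+(2\times10^{-5}-CJ^2)\mathcal M(\tilde\sigma)\Big\rangle . \tag{E4}
$$

### 4. Proof of Theorem 2

Write $\varepsilon^-(\ell)=-\tilde t+\tilde\Phi(\ell)$, with
$$
\tilde t=t+2J^2/\Delta_\infty+C_1J^3,\qquad\tilde\Phi(\ell)=\Phi(\ell)+O(J^2\ell^{-4}).
$$
For small $J$, $\tilde\Phi$ is positive and, by Eq. (A7), convex.

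If $\tilde t\le0$, all block energies are positive. Equations (E4) and (E2) then show that a state of energy at most zero can be a ground state only if it has no walls. PS is an exact eigenstate of energy zero, so it is the ground state.

If $\tilde t>0$, conditions (C1) still hold, because Eqs. (A2) and (A3) satisfy them with strict margins and $t\le\tilde t$. So Eq. (7) applies to $\varepsilon^-$. With $n$ and $\zeta$ now referring to $\varepsilon^-$,
$$
\langle\hat H\rangle\ge N\frac{\varepsilon^-(n)}n+10^{-3}\zeta\,\langle N-N_n(\tilde\sigma)\rangle+10^{-4}\langle N_c(\tilde\sigma)\rangle . \tag{E5}
$$
Together with the upper bound, these two cases prove (a) and (b).

For (c), let $d\ge2C_1J^3$. By convexity, $n$ minimizes $\varepsilon^-(\ell)/\ell$, and $\zeta\ge d/[2n(n+1)]$. Comparing Eq. (E5) with the upper bound gives
$$
\langle N-N_n(\tilde\sigma)\rangle\le CNnJ^3/d,\qquad\langle N_c(\tilde\sigma)\rangle\le CNJ^3 .
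$$
Restoring a kink adds six corners and alters a bounded number of blocks, so it changes $N_n$ by at most $Cn$. Since $\langle N_k\rangle\le CJ^2N$ by Eq. (E2), Eq. (8) follows. ∎

## References

[1] S. Baier et al., Science **352**, 201 (2016).

[2] L. Su et al., Nature **622**, 724 (2023).

[3] F. Claude et al., Phys. Rev. Research **6**, L042016 (2024).

[4] R. Bai and L. Santos, *Dipolar mixtures in checker-board optical bilayers*, arXiv:2607.13980.

[5] A. Giuliani, J. L. Lebowitz, and E. H. Lieb, Phys. Rev. B **74**, 064420 (2006).

[6] A. Giuliani, J. L. Lebowitz, and E. H. Lieb, Phys. Rev. B **84**, 064205 (2011).

[7] A. Giuliani and R. Seiringer, Commun. Math. Phys. **347**, 983 (2016).

[8] M. Goldman and E. Runa, arXiv:1611.07228.

[9] S. Daneri and E. Runa, arXiv:1702.07334.

[10] D. Fermi and A. Giuliani, arXiv:2203.01249.

[11] D. Reggiani, arXiv:2610.08485.

[12] A. N. Bogdanov and U. K. Rößler, arXiv:cond-mat/0606671.

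[13] A. B. Harris, C. Micheletti, and J. M. Yeomans, Phys. Rev. Lett. **74**, 3045 (1995).

[14] T.-V. Truong et al., arXiv:2610.05057.

[15] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[16] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge, 1927), Chaps. 21–22.

[17] J. M. Luttinger and L. Tisza, Phys. Rev. **70**, 954 (1946).

[18] J. M. Borwein et al., *Lattice Sums Then and Now* (Cambridge, 2013).

[19] J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937).
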